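\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}[lmm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Tc}{\mathcal T_c}
\newcommand{\En}{\mathcal E}
\newcommand{\Ir}{\mathcal I}
\newcommand{\z}{\underline z}

\title{Sharp non-collision probability\\ for many random trajectories in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the probability that $n$ independent planar random walks, or Brownian discs, avoid each other and some fixed obstacles up to time $T$. In the worst case it is $(1+n^{-1}\ln T)^{-n(n+1)/2}$, up to a factor $e^{O(n^2)}$ and for all $n$ and $T$. The size of the obstacles affects this factor but not the exponent. Without obstacles the exponent is $n(n-1)/2$, and we also identify a crossover at $n\asymp\ln T$, governed by the Gross--Pitaevskii energy. Beyond it, and as long as $(\ln n)^2\ll\ln T$, the probability is $\exp\{-(\frac43+o(1))n^{3/2}\sqrt{\ln T}\}$.
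\end{abstract}

\section{Results, motivations and strategy}

\subsection{Main results}

Let $n\ge2$ independent particles $Z_1,\dots,Z_n$ start from $\z=(z_1,\dots,z_n)$, among a finite set $S$ of fixed rectangles with sides parallel to the axes. Let $p\ge2$ be an integer. We study the two models of Gaudilli\`ere \cite{G}. We write $d_1,d_\infty$ for the $\ell^1$ and $\ell^\infty$ distances; other distances are Euclidean.

In the \emph{discrete model} the particles are rate one simple random walks on $\Z^2$, and the rectangles are subsets of $\Z^2$. A collision occurs when a particle becomes a nearest neighbour of another particle or of a rectangle. We call $(S,\z)$ \emph{admissible} if the external borders of the rectangles have at most $p$ sites in total and, for distinct $R,R'\in S$ and $i\ne j$,
\[
d_\infty(R,R')>3,\qquad d_\infty(z_i,R)>3,\qquad d_1(z_i,z_j)>1 .
\]

In the \emph{continuous model} the particles are Brownian motions. A collision occurs when a particle comes within distance $1$ of another particle, or within distance $1/2$ of a rectangle. We call $(S,\z)$ admissible if $|S|\le p/4$, the perimeters add up to at most $p$, and
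\[
d_\infty(R,R')\ge3,\qquad d_\infty(z_i,R)\ge3,\qquad |z_i-z_j|\ge2 .
\]

Let $\Tc$ be the first collision time, and set
\[
\nu:=\frac{n(n+1)}2\quad\text{if }S\neq\emptyset,\qquad\qquad
\nu:=\frac{n(n-1)}2\quad\text{if }S=\emptyset .
\]

\begin{thm}\label{thm1}
There is an absolute constant $C$ such that the following holds in both models, for all $n,p\ge2$ and all admissible $(S,\z)$.
\begin{itemize}
\item[i)] For all $T\ge1$,
\[
P_{\z}(\Tc>T)\ \ge\ \left(\frac{p^{-Cp}\,n}{n+\ln T}\right)^{\nu}.
\]
\item[ii)] Suppose that all the $z_i$ are within distance $e^{2n}$ of a point $O$, which belongs to an obstacle if $S\ne\emptyset$. Then, for all $T\ge1$,
\[
P_{\z}(\Tc>T)\ \le\ \left(\frac{C\,n}{n+\ln T}\right)^{\nu}.
\]
\item[iii)] As $T\to\infty$, $(\ln T)^\nu P_{\z}(\Tc>T)$ converges to a limit in $]0,\infty[$.
\end{itemize}
\end{thm}

When $\ln T=O(n)$ these bounds do not determine the leading term of $\ln P_{\z}(\Tc>T)$. Our second theorem does. For probability densities $\rho$ on $\R^2$, and for $g,u>0$, define
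\[
\Ir(\rho):=\frac12\int|\nabla\sqrt\rho|^2+\frac18\int|y|^2\rho(y)\,dy-\frac12,
\]
\[
\En(g):=\inf_\rho\big\{\Ir(\rho)+2\pi g\|\rho\|_2^2\big\},\qquad
\Phi(u):=\int_0^u\En(1/v)\,dv .
\]
Thus $\En$ is the Gross--Pitaevskii energy in a harmonic trap. Lemma \ref{gp} below gives
\[
\Phi(u)\sim\tfrac43\sqrt u\quad(u\to0),\qquad\Phi(u)\sim\tfrac12\ln u\quad(u\to\infty).
\]

\begin{thm}\label{thm2}
Let $S=\emptyset$, and let $n,T\to\infty$ with $\ln T/(\ln n)^2\to\infty$. In both models,
\[
\inf_{\z\ \rm admissible}P_{\z}(\Tc>T)=\exp\left\{-(1+o(1))\,n^2\,\Phi\!\left(\frac{\ln T}{n}\right)\right\}.
\]
The same formula holds for $P_{\z}(\Tc>T)$, for any admissible $\z$ with $\max_i|z_i|\le n$.
\end{thm}

\subsection{Motivations}

To describe a dilute gas under Kawasaki dynamics, Gaudilli\`ere \cite{G} proved the uniform lower bound $(\ln T)^{-\nu'}$ with $\nu'=c_0n^4p^2\ln p$. It holds for $T\ge\exp\{\nu'^2\}$ in the discrete model and for $T\ge\nu'^2$ in the continuous one. That paper asks for the right exponent, and conjectures a bound $(c(p)/\ln T)^{\nu(n)}$ with an exponent independent of $p$. Theorem \ref{thm1} proves this conjecture, with the optimal exponent and for all $T$.

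The closest later result is due to Cox, Merle and Perkins \cite[Proposition 1.3]{CMP}. For \emph{fixed} $n$ and $\z$, \emph{without obstacles}, they showed that the probability that no two walks meet is asymptotic to $c(\z)(\ln T)^{-n(n-1)/2}$. Lukins, Tribe and Zaboronski \cite{LTZ} gave another proof. So the exponent in the case $S=\emptyset$ is theirs, and Theorem \ref{thm1}-iii) extends their result to obstacles and to Brownian discs. Neither paper controls the dependence on $n$. That dependence is the subject of parts i) and ii), and of Theorem \ref{thm2}.

Growing numbers of walks have been studied for positive exponential moments of collision local times. Lygkonis and Zygouras \cite{LZ} treat fixed $n$, while Cosco and Zeitouni \cite{CZ} and Liu \cite{L} allow $n=O(\sqrt{\ln T})$. Liu finds that the exact factorization of these moments over pairs stops at $n\asymp(\ln T)^{1/3}$. Our results show that, for the leading term of the logarithm of the non-collision probability, the threshold is $n\asymp\ln T$.

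The energy $\En$ was derived from the two-dimensional Bose gas by Lieb, Seiringer and Yngvason \cite{LSY}; see also \cite{ABK} for repelling Brownian motions in a trap. Our particles are not trapped, but they appear so in the variables $y=x/\sqrt t$, $s=\ln t$. This analogy suggested Theorem \ref{thm2}. The decomposition into cells in Subsection \ref{cells} is modelled on \cite{LSY}.

\subsection{Strategy and notation}

In Section \ref{sec2} we bound the non-collision probability from below for particles that start far apart. We condition on their positions along a fine grid of times, so that collisions become unlikely in each time block, and we apply Jensen's inequality. In Section \ref{sec3} we bring an arbitrary configuration to this situation. Section \ref{sec4} contains the upper bounds and ends the proofs.

The letters $c,C$ denote positive absolute constants, which may change from line to line. From now on the walks jump at rate $2$, which does not affect the theorems. In both models a particle then has covariance $t\,\mathrm{Id}$ at time $t$. Let $\varphi_t$ be the centred Gaussian density with this covariance. We use the following known results.

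\emph{Local limit theorem} \cite[Theorem 2.5.6]{LL}. For $t\ge1$ and $|x|\le t/2$, the transition probabilities of the walk satisfy
\begin{equation}\label{llt}
\mathsf p_t(x)=\varphi_t(x)\exp\{O(t^{-1/2}+|x|^3t^{-2})\}.
\end{equation}
In both models we also have the usual tail bound
\begin{equation}\label{tail}
P\Big(\sup_{u\le t}|Z(u)-Z(0)|\ge\lambda\sqrt t\Big)\le Ce^{-c\lambda^2},\qquad 0\le\lambda\le\sqrt t .
\end{equation}
Together they give $\sup_x|\mathsf p_t(x)-\varphi_t(x)|\le Ct^{-3/2}$.

\emph{Koml\'os--Major--Tusn\'ady coupling} (\cite{KMT}, in the form of \cite[Theorem 3]{G}). A walk $Z$ and a Brownian motion $B$, started at the same point, can be coupled so that $P(\sup_{u\le t}|Z(u)-B(u)|>C\ln t+x)\le Ce^{-cx}$ for all $t\ge2$, $x>0$.

\emph{Suen's inequality} (Janson's version \cite[Theorem 2]{J}). Let finitely many events $A_\alpha$ be indexed by the vertices of a graph, so that disjoint families with no edge between them are independent. Then, with $\delta=\max_\alpha\sum_{\alpha'\sim\alpha}P(A_{\alpha'})$,
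\begin{equation}\label{suen}
P\Big(\bigcap_\alpha A_\alpha^c\Big)\le\exp\Big\{-\sum_\alpha P(A_\alpha)+e^{2\delta}\sum_{\alpha\sim\alpha'}P(A_\alpha\cap A_{\alpha'})\Big\}.
\end{equation}

We finally record some standard properties of $\En$. Put $\gamma:=\varphi_1$. If $\rho=f^2\gamma$, then $\Ir(\rho)=\frac12\int|\nabla f|^2\gamma$. This is the Dirichlet form of the stationary Ornstein--Uhlenbeck process $e^{-s/2}B(e^s)$, whose generator is $\mathcal L=\frac12\Delta-\frac12y\cdot\nabla$. For $U\ge0$, the bottom of the spectrum of $-\mathcal L+U$ in $L^2(\gamma)$ is
\[
\lambda(U):=\inf_\rho\Big\{\Ir(\rho)+\int U\rho\Big\}.
\]
The density $\rho_*(y):=(1-|y|^2/8)_+/(4\pi)$ satisfies
\begin{equation}\label{tf}
\int|y|^2\rho_*=\frac83,\qquad\|\rho_*\|_2^2=\frac1{6\pi}.
\end{equation}

\begin{lmm}\label{gp}
The function $\En$ is increasing and concave, with $\En(g)\sim g/2$ as $g\to0$ and $\En(g)\sim\frac23\sqrt g$ as $g\to\infty$. Moreover
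\begin{equation}\label{dual}
\En(g)=\sup_U\Big\{\lambda(U)-\frac{\|U\|_2^2}{8\pi g}\Big\},
\end{equation}
where $U$ ranges over the non-negative Lipschitz functions with compact support. For $U=(\sqrt g-|y|^2/8)_+$, the expression in braces is at least $\frac23\sqrt g-\frac12$.
\end{lmm}

\begin{proof}
The function $\En$ is an infimum of increasing affine functions. The inequality $\ge$ in \eqref{dual} follows from $2\pi g\rho^2\ge U\rho-U^2/(8\pi g)$. A minimizer $\rho_g$ exists by the direct method (see \cite{LSY}). Since $\Ir$ is convex, the first variation shows that $\rho_g$ minimizes $\Ir(\rho)+\int U_g\rho$, where $U_g=4\pi g\rho_g$. So equality holds at $U_g$. Ladyzhenskaya's inequality gives $\|\rho\|_2^2\le C(1+\Ir(\rho))$. Hence $\lambda$ is continuous on the non-negative functions of $L^2$, and \eqref{dual} follows by approximating $U_g$.

For $U=(\sqrt g-|y|^2/8)_+$ we have $\lambda(U)\ge\sqrt g-\frac12$ and $\|U\|_2^2=\frac{8\pi}3g^{3/2}$. This gives the last claim. The matching upper bound as $g\to\infty$ follows from \eqref{tf}, by dilating smooth approximations of $\rho_*$ by $g^{1/4}$.

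Taking $\rho=\gamma$ gives $\En(g)\le g/2$. Thus $\Ir(\rho_g)\to0$ as $g\to0$, so $\rho_g\to\gamma$ in $L^1$ and $\liminf\|\rho_g\|_2^2\ge\|\gamma\|_2^2=1/(4\pi)$.
\end{proof}

\section{Well separated particles}\label{sec2}

Let $C_1$ be a large absolute constant, and fix $T_0$ such that
\begin{equation}\label{T0}
s_0:=\ln T_0\ge C_1\,p\ln(np).
\end{equation}
A configuration is \emph{well separated} if the particles are at distance at least $T_0$ from each other and from the obstacles. With each time $t\ge0$ we associate
\[
\bar t:=\max(t,T_0),\quad s:=\ln\bar t,\quad m:=\lceil ns\rceil,\quad h:=\frac{\bar t}{m^{40}},\quad\eta:=\frac{p\ln m}s .
\]
By the choice of $C_1$, $s$ is as large and $\eta$ is as small as we wish. In particular $h$ exceeds any prescribed power of $m$. Also
\begin{equation}\label{eta}
\int_{s_0}^\infty\eta\,\frac{ds}s\le C .
\end{equation}

\subsection{The key lemma}

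Consider two independent particles $Z_1,Z_2$, conditioned on their positions at times $0$ and $h$, with $|Z_i(h)-Z_i(0)|\le2s\sqrt h$. We treat two cases together:
\begin{itemize}
\item $D=Z_1-Z_2$, with $v=2$ and $a=1$;
\item $D=Z_1-o$ for a fixed point $o$ of the state space, with $v=1$ and $1\le a\le\bar t^{1/4}$.
\end{itemize}
Put $h_1:=h/m^{12}$, $I:=[h_1/2,\,h-h_1/2]$ and
\[
\sigma(x,y):=\frac{2\pi v}{\ln(h/a^2)}\int_I\varphi_{vu(h-u)/h}\Big(x+\frac uh(y-x)\Big)\,du .
\]
Since $\ln(h/a^2)\ge s/3$, we have
\begin{equation}\label{sigma}
\sigma(x,y)\le C\,\frac{\ln m}s\qquad\text{for all }x,y .
\end{equation}

\begin{lmm}\label{key}
Each $Z_i$ stays within $2s^2\sqrt h$ of $Z_i(0)$ with probability at least $1-e^{-s^3}$. If $|D(0)|,|D(h)|\ge\sqrt h/m^3$, and if $x,y$ are within $\sqrt h/m^{11}$ of $D(0),D(h)$ respectively, then
\[
P\Big(\inf_{[0,h]}|D|\le a\Big)\le\Big(1+C\frac{\ln m}s\Big)\sigma(x,y)+e^{-s^3}.
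\]
\end{lmm}

\begin{proof}
We use the classical comparison between hitting probabilities and occupation times. By \eqref{llt}, the first half of each bridge, and its reversed second half, have density at most $Ce^{2s^2}$ with respect to a free particle. So by \eqref{tail}, outside an event of probability $e^{-cs^4}$, each bridge stays within $2s^2\sqrt h$ of both its endpoints. Outside such an event it also moves by at most $s^2\sqrt{h_1}\le\sqrt h/m^4$ during $[0,h_1]$ and during $[h-h_1,h]$. This proves the first claim.

Let $\D$ be the closed disc of radius $a$ about the origin. Let $|\D|$ be its area, or its number of sites in the discrete model. Let $\tau$ be the hitting time of $\D$ by $D$. By the above, it suffices to bound the probability of
\[
A:=\big\{h_1\le\tau\le h-h_1,\ |Z_i(\tau)-Z_i(h)|\le2s^2\sqrt h\text{ for }i=1,2\big\}.
\]
Let $\Theta$ be the measure of the set of $u\in I$ such that $D(u)\in\D$ and $|Z_i(u)-Z_i(h)|\le3s^2\sqrt h$ for $i=1,2$.

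For such times and positions, \eqref{llt} shows that the marginals of a walk bridge are those of the Brownian bridge, up to a factor $1+O(1/m)$. Sums of Gaussian densities over $\Z^2$ can be replaced by integrals with the same accuracy. Distinguishing according to whether $|w|\le s^2\sqrt r$, we see that
\[
\varphi_r(w+w')\le(1+C/m)\,\varphi_r(w)+r^{-1}e^{-s^4/4}\qquad\text{if }|w'|\le\sqrt r/m^4 .
\]
We apply this with $r=vu(h-u)/h\ge h_1/4$. It absorbs both the radius of $\D$ and the errors in $x,y$, and gives
\[
E\Theta\le(1+C/m)\,|\D|\,\frac{\ln(h/a^2)}{2\pi v}\big(\sigma(x,y)+e^{-cs^4}\big).
\]

Now put $h_2:=h/m^{40}$, and condition on the past at time $\tau$, on $A$. During $[\tau,\tau+h_2]$ each bridge has density
\[
\frac{\mathsf p_{h-\tau-h_2}(Z_i(h)-Z_i(\tau+h_2))}{\mathsf p_{h-\tau}(Z_i(h)-Z_i(\tau))}
\]
with respect to a free particle (with $\varphi$ for $\mathsf p$ in the continuous model). Restrict to paths that move by at most $s^2\sqrt{h_2}$. This excludes a set of free probability at most $e^{-cs^4}$. On the remaining paths the density is $1+O(1/m)$, because $s^4\sqrt{hh_2}/h_1$ and $s^4hh_2/h_1^2$ are at most $1/m$. Hence, on $A$, the conditional expectation of $\Theta$ is at least
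\[
(1-C/m)\int_{a^2m^2}^{h_2}\frac{|\D|\,du}{2\pi vu}-h_2e^{-cs^4}\ \ge\ \Big(1-C\frac{\ln m}s\Big)|\D|\,\frac{\ln(h/a^2)}{2\pi v}.
\]
Dividing the two estimates gives the result.
\end{proof}

\subsection{A variational inequality}

A \emph{test process} is a process $W(t)=B(t)+\int_0^tb(u)\,du$, where $B$ is a planar Brownian motion for some filtration and $b$ is progressively measurable. We require that $|b(t)|\le10n/\sqrt{\bar t}$, and that $W(t)$ has a density $\rho_t\le n/t$ for $t\ge T_0$. Take $n$ independent copies $W_i$. Call $Q$ their joint law and $(\mathcal F_t)$ their joint filtration, and put $X_i:=z_i+W_i$, with $\z$ well separated.

Define a grid of times by $t_0=0$ and $t_{k+1}=t_k+h(t_k)$. It contains $T_0$. In the $k$th block $[t_k,t_{k+1}]$, the parameters $s,m,h,\eta$ are evaluated at $t=t_k$.

\paragraph{Covering the obstacles.}
For $R\in S$, let $d_{iR}\ge T_0$ be the radius of the smallest disc centred at $z_i$ that contains the $1$-neighbourhood of $R$. In a block with $t\ge T_0$ we attach at most $p$ discs to particle $i$.
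\begin{itemize}
\item The obstacles with $d_{iR}\le t^{1/4}$, if any, are covered by a single disc centred at $z_i$. Its radius is the largest of these $d_{iR}$.
\item Each obstacle with $t^{1/4}<d_{iR}\le t^2$ is covered by a disc of radius $p$ centred at one of its points.
\end{itemize}
The other obstacles are ignored. Put
\[
\chi_i(s):=\sum_{R\in S}\frac{\ln d_{iR}}s\,\mathbf 1\{2s\ge\ln d_{iR}\}.
\]
The first disc has $1/\ln(h/a^2)\le1/s+C(\ln m+\ln a)/s^2$. Each of the others has $1/\ln(h/a^2)\le2/s$ and $\ln d_{iR}\ge s/4$. Therefore
\begin{equation}\label{discs}
\sum_{\text{discs of }i}\frac1{\ln(h/a^2)}\le\frac{1+C\eta+C\chi_i(s)}s,\qquad\int_0^\infty\chi_i(s)\,\frac{ds}s=2|S|\le p .
\end{equation}
This is why the obstacles will count as a single one in the exponent.

An \emph{item} $\alpha$ is either a pair of particles, or a particle together with one of its discs. It has a relative position $D_\alpha$, equal to $X_i-X_j$ or to $X_i$ minus the centre, and parameters $v,a$ as in Lemma \ref{key}. Let $\beta_\alpha$ be the increment of $B_i-B_j$, or of $B_i$, over the block. Set
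\[
\Sigma_k:=\sum_\alpha\sigma_\alpha,\qquad\sigma_\alpha:=\sigma\big(D_\alpha(t_k),\,D_\alpha(t_k)+\beta_\alpha\big).
\]
Since $\beta_\alpha$ is independent of $\mathcal F_{t_k}$, integrating first over $D_\alpha(t_k)$ gives
\begin{equation}\label{mean}
E\sigma_\alpha\le\frac{2\pi vh}{\ln(h/a^2)}\times\big\|\text{density of }D_\alpha(t_k)\big\|_\infty .
\end{equation}
The same holds conditionally on $\mathcal F_{t'}$, for $t'<t_k$. For a pair of particles, the norm in \eqref{mean} is at most $\|\rho_t\|_2^2$, by the Cauchy--Schwarz inequality.

\paragraph{The good event.}
Particle $i$ is \emph{exposed} if $X_i(t_k)$ is within $5s^2\sqrt h$ of the centre of one of its discs, or of some $X_j(t_k)$ with $j<i$. Let $G_k$ be the event that
\begin{itemize}
\item[(a)] $|X_i(t_{k+1})-X_i(t_k)|\le s\sqrt h$ for all $i$,
\end{itemize}
and that, if $t_k\ge T_0$,
\begin{itemize}
\item[(b)] $|D_\alpha|\ge2\sqrt h/m^3$ at times $t_k$ and $t_{k+1}$, for all items $\alpha$;
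\item[(c)] at most one particle is exposed.
\end{itemize}
Condition (a) fails with probability at most $Cne^{-cs^2}$. Since $\rho_t\le n/t$, condition (b) fails with probability at most $Cn^2(n+p)h/(m^6t)$. Given the particles of smaller index, a particle is exposed with probability at most $Cm^6h/t$. So (c) fails with probability at most $Cn^2m^{12}(h/t)^2$. Altogether $Q(G_k^c)\le Cm^{-3}h/\bar t$, and
\begin{equation}\label{good}
Q\Big(\bigcup_{k:\,t_k\ge t}G_k^c\Big)\le\frac C{\ln\bar t}\le\frac12\qquad\text{for all }t\ge0 .
\end{equation}

\begin{prp}\label{var}
Let $T'$ be the first grid time after $T$, let $G:=\bigcap_{t_k<T'}G_k$, and let $H:=\frac n2E\int_0^{T'}|b|^2$. In both models,
\[
-\ln P_{\z}(\Tc>T)\le C+\frac{H+\sqrt{2H}}{Q(G)}+\sum_{T_0\le t_k<T'}(1+C\eta)\,E[\Sigma_k\mid G].
\]
\end{prp}

\begin{proof}
Let $q_k$ be the probability that the true particles do not collide in block $k$, given that their positions at times $t_k$ and $t_{k+1}$ are those of the $X_i$. In the discrete model these positions are rounded to the nearest sites.

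Take a lattice trajectory on the grid, with increments at most $2s\sqrt h$. By \eqref{llt}, the probability that Brownian particles round to it is at most $\exp\{Cn\sum_ks^3/\sqrt h\}\le2$ times the probability that the walks follow it. So in both models, Girsanov's formula gives
\[
P_{\z}(\Tc>T)\ge\frac12\,E\Big[\mathbf 1_G\,\exp\Big\{-\sum_i\int_0^{T'}\!\!\big(b_i\cdot dB_i+\tfrac12|b_i|^2dt\big)\Big\}\prod_kq_k\Big].
\]
We apply Jensen's inequality under $Q(\cdot\mid G)$. The stochastic integral has $L^2$ norm $\sqrt{2H}$, so it only remains to bound $-\ln q_k$ on $G$.

By (a), $|X_i(t_k)-z_i|\le\bar t/10$. Suppose that all the bridges stay within $2s^2\sqrt h$ of their starting points. Then there is no collision if $t_k<T_0$. If $t_k\ge T_0$, the ignored obstacles are out of reach, and only items with $|D_\alpha(t_k)|\le5s^2\sqrt h$ can produce a collision.

By (c), all these items involve the exposed particle. The other particles that they involve are within $5s^2\sqrt h$ of it, and are farther than this from each other. So there are at most $p+C$ such items. Lemma \ref{key} applies to each of them, by (a), (b), and because drift and rounding contribute at most $20nh/\sqrt t+4\le\sqrt h/m^{11}$. With \eqref{sigma} we get
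\[
1-q_k\le\min\{C\eta,\ (1+C\eta)\Sigma_k\}+C(n+p)e^{-s^3}.
\]
Hence $-\ln q_k\le(1+C\eta)\Sigma_k+C(n+p)e^{-s^3}$, where the first term is absent if $t_k<T_0$. The last terms have a bounded sum.
\end{proof}

\subsection{Choosing the drift}

\begin{prp}\label{low}
Let $\z$ be well separated.
\begin{itemize}
\item[i)] For all $T\ge1$, $\ -\ln P_{\z}(\Tc>T)\le\nu\ln(1+n^{-1}\ln T)+Cn(n+p)$.
\item[ii)] Let $S=\emptyset$, $p=2$, $L:=\ln T$ and $n\to\infty$. Suppose that $L/n\to u_*\in[0,\infty[$ and $\ln n\ll s_0\ll L$. Then, uniformly in $\z$,
\[
-\ln P_{\z}(\Tc>T)\le(1+o(1))\,n^2\Phi(L/n).
\]
\end{itemize}
\end{prp}

\begin{proof}
Given $T_1\ge T_0$, let $r(t):=\sqrt t\,(n/\ln t)^{1/4}$ on $[T_0,T_1]$. Extend $r$ continuously, so that it is affine on $[0,T_0]$ and on $[T_1,2T_1]$, and vanishes at $0$ and after $2T_1$. Let $\xi$ have density $\rho_*$ and be independent of $B$. Then
\begin{equation}\label{first}
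W(t):=B(t)+r(t)\,\xi
\end{equation}
is a test process. By \eqref{tf},
\[
\rho_t\le\frac1{2\pi t},\qquad\|\rho_t\|_2^2\le\min\Big\{\frac1{4\pi t},\frac1{6\pi r(t)^2}\Big\}.
\]
On $[T_0,T_1]$ we have $0\le r'\le r/(2t)$. Put $K:=\frac n3\int_{s_0}^{\ln T_1}\sqrt{n/s}\,ds\le\frac23n^{3/2}\sqrt{\ln T_1}$. Then \eqref{tf} and \eqref{mean} give
\begin{equation}\label{cost}
H\le K+Cn^{3/2},\qquad\sum_{T_0\le t_k<T_1}\ \sum_{\text{pairs }\alpha}E\sigma_\alpha\le\big(1+C\eta(T_0)\big)K+Cn^{3/2}.
\end{equation}

\emph{Proof of i).} Take $T_1:=\max(T_0,e^n)$, so that $K\le n^2$. Put $T_2:=4T_1^2$. For $t_k\le T_2$ we use $E[\Sigma_k\mid G]\le2E\Sigma_k$. By \eqref{cost}, \eqref{mean} and \eqref{discs}, the term in $H$ and these blocks contribute at most
\[
Cn^2+Cn\Big(p+\ln\frac{\ln T_2}{s_0}\Big)\le Cn(n+p).
\]

For $t=t_k>T_2$ we cannot afford a constant factor. Let $t_j$ be the first grid time after $\sqrt t$, and let $G':=G_0\cap\dots\cap G_{j-1}\in\mathcal F_{t_j}$. Then $G\subset G'$, and $Q(G')\le(1+C/s)Q(G)$ by \eqref{good}. There is no drift after $t_j$. So, given $\mathcal F_{t_j}$, the density of $D_\alpha(t)$ is at most $1/(2\pi v(t-t_j))$. The conditional form of \eqref{mean}, together with \eqref{discs}, now gives
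\[
E[\Sigma_k\mid G]\le\frac{E[\Sigma_k\mathbf 1_{G'}]}{Q(G)}\le\frac h{ts}\Big(\nu(1+C\eta)+C\sum_i\chi_i(s)\Big).
\]
We have $h/t=(1+O(1/m))\ln(t_{k+1}/t_k)$. By \eqref{eta} and \eqref{discs}, these blocks therefore contribute at most $\nu\ln_+(\ln T/\ln T_2)+C\nu+Cnp$. Since $\ln T_2\ge n$, this proves i).

\emph{Proof of ii).} Now $Q(G)\to1$, and $\eta\to0$ uniformly in $t$. If $u_*=0$, take $T_1=T'$. By \eqref{cost} the bound is $(\frac43+o(1))n^{3/2}\sqrt L$, as required.

Let $u_*>0$, and fix a small $\delta>0$. Up to time $2T_1$ we use \eqref{first}, with $T_1=e^{\delta n}$. This costs at most $C\sqrt\delta\,n^2$, and $W(2T_1)=B(2T_1)$. Split $[\ln2T_1,\ln T']$ into a bounded number of intervals, each of length of order $n$. We do this so finely that on the $j$th interval
\[
\Ir(f_j^2\gamma)+2\pi\frac ns\|f_j^2\gamma\|_2^2\le\En(n/s)+\delta
\]
for some density $f_j^2\gamma$. Here $f_j$ is independent of $n$, smooth, positive, and constant outside a compact set. This is possible because $\En$ is continuous and such functions are dense among the non-negative functions of $H^1(\gamma)$.

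When $\ln t$ is in the $j$th interval, take $b(t):=t^{-1/2}\nabla\ln f_j(W(t)/\sqrt t)$. Then $Y_s:=e^{-s/2}W(e^s)$ has generator $\mathcal L+\nabla\ln f_j\cdot\nabla$, which is reversible for $f_j^2\gamma$. Consider the density of $Y_s$ with respect to $f_j^2\gamma$. Its supremum does not increase within an interval, and is multiplied by a bounded factor at each junction. Thus $W$ is a test process for large $n$.

Since $f_j$ is bounded above and below, $f_j^2\gamma$ satisfies a Poincar\'e inequality. So this density tends to $1$ in $L^2(f_j^2\gamma)$, exponentially fast in $s$. Consequently, except during a fraction $o(1)$ of the interval,
\[
\tfrac t2E|b(t)|^2=\Ir(f_j^2\gamma)+o(1),\qquad t\|\rho_t\|_2^2=\|f_j^2\gamma\|_2^2+o(1),
\]
and both quantities are bounded throughout. By \eqref{mean}, $E\Sigma_k\le(1+o(1))2\pi n^2h\|\rho_t\|_2^2/s$. Proposition \ref{var} therefore gives
\[
-\ln P_{\z}(\Tc>T)\le C\sqrt\delta\,n^2+(1+o(1))\,n\int_0^L\big(\En(n/s)+\delta\big)\,ds .
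\]
Since $n\int_0^L\En(n/s)\,ds=n^2\Phi(L/n)$, we conclude by letting $\delta\to0$.
\end{proof}

\section{From admissible to well separated configurations}\label{sec3}

\begin{prp}\label{sep}
Let $(S,\z)$ be admissible and let $T_0$ satisfy \eqref{T0}. With probability at least
\[
\exp\big\{-Cn^{3/2}\ln T_0-Cpn^2\,\mathbf 1_{\{S\ne\emptyset\}}\big\},
\]
the particles reach a well separated configuration before any collision.
\end{prp}

We will double the distances between the particles repeatedly, moving them along lines that miss the obstacles.

\subsection{Free lines and matchings}

Let $F\subset\R$ be the union of the projections of the convex hulls of the obstacles on the two axes. It consists of at most $p/2$ intervals, of total length $|F|\le p/2$. Put $\ell_j:=2^jC_2p$, where $C_2$ is a large absolute integer.

Let $r_j$ be the largest power of $2$, not exceeding $\ell_j/1000$, such that every interval of length $\ell_j/100$ contains a point at distance at least $4r_j$ from $F$. The sequence $(r_j)$ is non-decreasing. Comparing lengths shows that $r_j\ge\ell_j/(2000p)$.

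A horizontal or vertical line is \emph{$j$-free} if its coordinate is at distance at least $4r_j$ from $F$. A \emph{$j$-node} is a crossing of two $j$-free lines. Every point has a $j$-node within $d_\infty$-distance $\ell_j/100$, and every $(j+1)$-node is a $j$-node.

\begin{lmm}\label{amort}
For every $J\ge1$, $\ \sum_{j<J}\ell_j/r_j\le C(J+p)$.
\end{lmm}

\begin{proof}
It suffices to consider the indices $j$ with $2r_j\le\ell_j/1000$. For these, some interval of length $\ell_j/100$ lies in the $8r_j$-neighbourhood of $F$. Let $M(x)$ be the total length of those gaps of $F$ that have length at most $x$. Then
\[
\ell_j/100\le|F|+M(16r_j)+16r_j,\qquad\text{so that}\qquad\ell_j\le500\big(|F|+M(16r_j)\big).
\]
The $\ell_j$ that share a value of $r_j$ add up to at most twice the largest of them. Our sum is thus at most $1000\sum_r(|F|+M(16r))/r$, where $r\ge1$ runs over the powers of $2$. Each gap contributes at most $32$ to this series, and there are at most $p/2$ gaps.
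\end{proof}

The next observation is the monotonicity of quadratic optimal transport. It was used for collision-free motion planning by Turpin, Michael and Kumar \cite{TMK}.

\begin{lmm}\label{match}
Let $x_1,\dots,x_n$ be at mutual distances at least $\ell$, and let $\ell'>0$. There are distinct $y_i\in\ell'\Z^2$, with $|y_i-x_i|\le C\sqrt n\,\ell'$, such that for each $\theta\in[0,1]$ the points $(1-\theta)x_i+\theta y_i$ are at mutual distances at least $\ell\ell'/\sqrt{\ell^2+\ell'^2}$.
\end{lmm}

\begin{proof}
Minimize $\sum_i|y_i-x_i|^2$ over distinct points of $\ell'\Z^2$. There is an unused point within $C\sqrt n\,\ell'$ of $x_i$, which gives the first claim. Exchanging $y_i$ and $y_j$ shows that $(x_i-x_j)\cdot(y_i-y_j)\ge0$. So the squared distances are at least $(1-\theta)^2\ell^2+\theta^2\ell'^2$.
\end{proof}

\subsection{Proof of Proposition \ref{sep}}

A configuration is \emph{at level $j$} if there are distinct points $x_i\in\ell_j\Z^2$, and $j$-nodes within $d_\infty$-distance $\ell_j/100$ of them, such that each particle is within $r_j$ of its node.

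\paragraph{First step: reaching level $0$.}
We adapt the westward moves of \cite{G}. Number the particles from west to east. Choose distinct $x_i\in\ell_0\Z^2$, with $x_i$ at least $\ell_0$ to the west of $z_i$ and $|x_i-z_i|\le C\sqrt n\,\ell_0$. Let $y_i\in\Z^2$ be a site nearest to a $0$-node of $x_i$. We move the particles one at a time, in this order, from $z_i$ to $y_i$.

Surround each obstacle, and each particle already moved, by its $d_\infty$-neighbourhood of radius $2$ in the discrete model, or $3/2$ in the continuous one. These rectangles have disjoint interiors. Particle $i$ goes west and then vertically to $y_i$. Whenever this path enters one of the rectangles, it follows the boundary instead, up to the exit point. The path meets at most $C\sqrt n$ moved particles, so its length is at most $Cp\sqrt n$.

Let us check that the path avoids the waiting particles. The westward leg increases the distance to each of them. The vertical leg and the detours around moved particles lie at least $\ell_0/4$ to their west. The detours around obstacles are at distance at least $2$ (respectively $3/2$) from them, by admissibility. So there is no collision in the discrete model, and all the relevant distances are at least $3/2$ in the continuous one.

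In the discrete model we have prescribed the first $N\le Cpn^{3/2}$ jumps of the system. This has probability $(4n)^{-N}\ge\exp\{-Cn^{3/2}\ln T_0\}$.

In the continuous model, the Cameron--Martin formula and the small ball estimate show that a particle stays within $1/5$ of a path $\psi$ on $[0,t]$, issued from its starting point, with probability at least
\begin{equation}\label{cm}
\exp\Big\{-\frac12\int_0^t|\psi'|^2-C(1+t)\Big\}.
\end{equation}
We run the above paths successively, at speed $\sqrt n$. This takes a time at most $Cpn$, and the total probability is at least $\exp\{-Cpn^2\}$.

If $S=\emptyset$, we do better in the continuous model. Apply Lemma \ref{match} with $\ell=2$ and $\ell'=\ell_0$, and run all the segments simultaneously, in time $p\sqrt n$. The mutual distances stay above $3/2$. By \eqref{cm} we get a probability at least $\exp\{-Cpn^{3/2}\}$.

\paragraph{Second step: from level $j$ to level $j+1$.}
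Apply Lemma \ref{match} to the $x_i$, with $\ell=\ell_j$ and $\ell'=\ell_{j+1}$. Cut all the segments $[x_i,y_i]$ into the same number, at most $C\sqrt n$, of equal pieces of length at most $\ell_j/100$. Replace each subdivision point by a nearby $j$-node. We start with the current node of $x_i$, and end with a $(j+1)$-node of $y_i$.

Join consecutive nodes by a horizontal and a vertical segment, both on $j$-free lines. Run each such connection at constant speed, in time $\lceil\ell_j/r_j\rceil r_j^2$. The resulting paths have speed at most $1/r_j$, and stay within $\ell_j/20$ of the straight interpolations. They are therefore at distance at least $\ell_j/2$ from each other. They are also at distance at least $4r_j$ from the obstacles.

Consider a particle that is within $r_j$ of its path at some time. With probability at least $c$, it stays within $2r_j$ of the path for a further time $r_j^2$, and ends within $r_j$ of it. This follows from scaling and the invariance principle, since $r_j\ge C_2/2000$ is large. So level $j+1$ is reached without collision with probability at least $\exp\{-Cn^{3/2}\ell_j/r_j\}$.

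A configuration at level $J=\lceil\log_2T_0\rceil$ is well separated. By Lemma \ref{amort} and \eqref{T0}, the $J$ doublings have probability at least $\exp\{-Cn^{3/2}\ln T_0\}$. \qed

\subsection{The lower bounds}\label{lb}

Take equality in \eqref{T0}. The strong Markov property and Propositions \ref{sep} and \ref{low}-i) give
\[
-\ln P_{\z}(\Tc>T)\le\nu\ln(1+n^{-1}\ln T)+Cpn^{3/2}\ln(np)+Cpn^2 .
\]
The last two terms are at most $C\nu p\ln p$. This proves Theorem \ref{thm1}-i).

In the setting of Theorem \ref{thm2}, suppose that $L/n\to u_*<\infty$, where $L=\ln T$. Then $n^2\Phi(L/n)$ is of order $n^{3/2}\sqrt L$. We can choose $T_0$ with $\ln n\ll\ln T_0\ll\sqrt L$, which makes the cost in Proposition \ref{sep} negligible. Proposition \ref{low}-ii) then gives, uniformly in admissible $\z$,
\begin{equation}\label{gplow}
-\ln P_{\z}(\Tc>T)\le(1+o(1))\,n^2\Phi(L/n).
\end{equation}

\section{Upper bounds}\label{sec4}

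\subsection{Two and three particles}

If $S\ne\emptyset$, take the origin at a point $O$ of an obstacle, and add a frozen particle $Z_0\equiv0$. There are then exactly $\nu$ pairs $\alpha=\{i,j\}$. Put $D_\alpha=Z_i-Z_j$, with $v=1$ if $0\in\alpha$ and $v=2$ otherwise. Let $h$ be large, $\sqrt h\le h_0\le h/2$, and $\Lambda:=\ln(h/h_0)$. The event
\[
A_\alpha:=\{|D_\alpha(u)|\le1/2\text{ for some }u\in[h_0,h]\}
\]
implies a collision by time $h$.

\begin{lmm}\label{pairs}
For arbitrary starting points,
\[
\frac{2\pi v}{\ln h+C}\int_{h_0}^h\varphi_{vu}(D_\alpha(0))\,du-Ch^{-1/4}\le P(A_\alpha)\le\frac{C\Lambda}{\ln h}.
\]
For distinct pairs $\alpha,\alpha'$ of moving particles, $P(A_\alpha\cap A_{\alpha'})\le C(\Lambda/\ln h)^2$. Finally, $P(A_{\{i,j\}}\cap A_{\{0,i\}})\le C(\Lambda/\ln h)^{3/2}$.
\end{lmm}

\begin{proof}
Let $\D$ now be the closed disc of radius $1/2$. From any point of $\D$, the expected time spent by $D_\alpha$ in $\D$ during $[0,h]$ is $|\D|(\frac{\ln h}{2\pi v}+O(1))$. Also
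\[
P(D_\alpha(u)\in\D)=|\D|\,\varphi_{vu}(D_\alpha(0))+O(u^{-3/2}).
\]
Apply the strong Markov property at $\tau_\alpha:=\inf\{u\ge h_0:D_\alpha(u)\in\D\}$. The occupation time during $[h_0,h]$ gives the lower bound on $P(A_\alpha)$. The occupation time during $[h_0,2h]$ gives the upper bound.

In the same way,
\[
P(\tau_\alpha\le\tau_{\alpha'}\le h)\le\frac C{\ln h}\int_0^{2h}P\big(\tau_\alpha\le h,\ D_{\alpha'}(\tau_\alpha+u)\in\D\big)\,du .
\]
The pair $\alpha'$ contains a moving particle that is not in $\alpha$. Conditioning on all the other particles bounds the integrand by $CP(A_\alpha)/(h_0+u)$. By symmetry, this proves the second claim.

For the third claim, let $Z_{j'}$ be an independent copy of $Z_j$. By the Cauchy--Schwarz inequality,
\[
P(A_{\{i,j\}}\cap A_{\{0,i\}})^2\le P(A_{\{0,i\}})\,E\big[P(A_{\{i,j\}}\mid Z_i)^2\big]=P(A_{\{0,i\}})\,P(A_{\{i,j\}}\cap A_{\{i,j'\}}).\qedhere
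\]
\end{proof}

\subsection{End of the proof of Theorem \ref{thm1}}

Take the origin at $O$, and let $C_3\ge4$ be a large absolute constant. For $s=\ln t\ge C_3n$, put
\[
\Delta:=\sqrt{s/n},\quad\beta:=n/s,\quad t':=te^\Delta,\quad\epsilon:=n^{7/4}s^{-3/4},\quad\Psi_t(x):=\prod_{i=1}^n\Big(1+\frac{|x_i|^2}t\Big).
\]
Start the particles from an arbitrary $x$. Put $d_0:=0$ and $d_i:=\min\{\Delta,\ln(1+|x_i|^2/t)\}$. We use Lemma \ref{pairs} with $h=t'-t$ and $h_0=t$. Since
\[
\int_t^he^{-|w|^2/(2u)}\,\frac{du}u\ge\ln\frac h{t+|w|^2}-\frac12,
\]
it gives
\[
P_x(A_{\{i,j\}})\ge\frac{\Delta-C-d_i-d_j}s-C\frac{\Delta^2}{s^2}.
\]
(The bound is trivial if $d_i$ or $d_j$ equals $\Delta$.)

Declare two pairs adjacent when they share a moving particle. In \eqref{suen} we have $\delta\le Cn\Delta/s\le C$. The sum over adjacent pairs is at most $Cn^3(\Delta/s)^2+Cn^2(\Delta/s)^{3/2}\le C\epsilon$. Since also $n^2/s\le\epsilon$, we obtain
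\[
P_x(\Tc>h)\le\exp\Big\{-\nu\frac\Delta s+\beta\sum_id_i+C\epsilon\Big\}.
\]
On the other hand,
\[
E_x\Psi_{t'}(Z(h))\le\prod_i\Big(3+\frac{|x_i|^2}{t'}\Big)\le4^n\,\Psi_t(x)\exp\Big\{-\sum_id_i\Big\}.
\]
We combine these two bounds by H\"older's inequality, with exponents $1/(1-\beta)$ and $1/\beta$. The terms in $d_i$ disappear, and $n\beta$ and $\beta\nu\Delta/s$ are at most $\epsilon$. Hence
\begin{equation}\label{step}
E_x\big[\mathbf 1_{\{\Tc>h\}}\Psi_{t'}(Z(h))^\beta\big]\le\exp\Big\{-\nu\frac\Delta s+C\epsilon\Big\}\Psi_t(x)^\beta .
\end{equation}

Iterate the map $t\mapsto t'$, starting from $t_0=e^{C_3n}$. Let $s_k,\beta_k,\epsilon_k$ be the parameters at time $t_k$, and set
\[
a_k:=s_k^\nu\,E_{\z}\big[\mathbf 1_{\{\Tc>t_k\}}\Psi_{t_k}(Z(t_k))^{\beta_k}\big].
\]
We have $\Psi\ge1$, $\beta_{k+1}\le\beta_k$ and $\ln(s_{k+1}/s_k)\le\Delta/s_k$. So \eqref{step} gives $a_{k+1}\le a_ke^{C\epsilon_k}$. Moreover
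\[
\sum_k\epsilon_k\le C\int_n^\infty n^{7/4}s^{-3/4}\sqrt{n/s}\;ds\le Cn^2 .
\]

Under the hypothesis of ii), $|z_i|^2\le t_0$ and so $a_0\le(C_3n)^\nu4^n$. For $t_k\le T<t_{k+1}$ we get
\[
P_{\z}(\Tc>T)\le a_ks_k^{-\nu}\le(Cn/\ln T)^\nu .
\]
This proves ii), which is trivial for $T<t_0$.

For a general $\z$, the same inequalities show that $a_k$ converges. On the event $\{\max_i|Z_i(t_k)|\le s_k\sqrt{t_k}\}$ we have
\[
1\le\Psi_{t_k}^{\beta_k}\le(1+s_k^2)^{n^2/s_k}\to1 .
\]
By \eqref{tail} and the Cauchy--Schwarz inequality, the complementary event contributes $o(1)$ to $a_k$. So $s_k^\nu P_{\z}(\Tc>t_k)$ converges. Since $s_{k+1}/s_k\to1$, monotonicity in $T$ gives the convergence in iii). The limit is positive by i). \qed

\subsection{End of the proof of Theorem \ref{thm2}}\label{cells}

Put $L=\ln T$. Passing to subsequences, we may assume that $L/n\to u_*\in[0,\infty]$. If $u_*=\infty$, the result follows from Theorem \ref{thm1}, since $\Phi(u)\sim\frac12\ln u$. So let $u_*<\infty$. In view of \eqref{gplow}, it remains to prove the reverse inequality when $\max_i|z_i|\le n$.

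Set $\omega:=\sqrt{n/L}$. It is bounded below, and $n^2\Phi(L/n)$ is of order $nL\omega$. Fix a small $\delta>0$. Lemma \ref{gp} provides a constant $K=K(\delta,u_*)$ and potentials $U_s$, for $\delta L\le s\le L$, with the following properties for large $n$.
\begin{itemize}
\item The map $s\mapsto U_s$ is piecewise constant, with at most $K$ pieces.
\item We have $0\le U_s\le K\omega$. The function $U_s$ is $K\sqrt\omega$-Lipschitz and vanishes for $|y|^2\ge K\omega$.
\item For all $s$,
\begin{equation}\label{pot}
\lambda(U_s)-\frac s{8\pi n}\|U_s\|_2^2\ge\En(n/s)-\delta\omega .
\end{equation}
\end{itemize}
Indeed, if $u_*>0$ we use \eqref{dual} at finitely many values of $g$. If $u_*=0$ we use $(\sqrt g-|y|^2/8)_+$, where $g$ is a piecewise constant approximation of $n/s$.

Put $V_t(x):=t^{-1}U_{\ln t}(x/\sqrt t)$. Let $\varepsilon$ be small and $M\ge1$ be large; both are independent of $n$ and will be chosen below. Define a grid by $t_0=T^\delta$ and $t_{k+1}=t_k+h_k$, with $h_k:=Mt_k\omega/n$, stopped at its last point before $T$. For a single particle, set
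\[
\theta_k(x):=\ln E\Big[\exp\Big\{-\sum_{l\ge k}h_lV_{t_l}(Z(t_l))\Big\}\;\Big|\;Z(t_k)=x\Big].
\]
By translation invariance of the motion, $\theta_k$ is $CK\sqrt{\omega/t_k}$-Lipschitz.

\paragraph{First step: one block.}
Write $t=t_k$, $h=h_k$ and $s=\ln t$. Since $\ln(nL)\ll L$, we have $s/2\le\ln h$ and $s-\ln h\to\infty$. Start the particles from an arbitrary $x$. Let $\tilde P$ be the law obtained by weighting each of them with $\exp\theta_{k+1}(Z_i(h))$ and normalizing. They remain independent under $\tilde P$. We claim that, for suitable $\varepsilon,M$ and large $n$,
\begin{equation}\label{block}
\tilde P(\Tc>h)\le\exp\Big\{c_k-h\sum_iV_t(x_i)\Big\},\qquad c_k:=\frac{nh}t\Big(\frac s{8\pi n}\|U_s\|_2^2+\delta\omega\Big).
\end{equation}

Tile the plane by squares of side $\ell:=\sqrt h/\varepsilon^2$. Consider a group of $N$ particles in one square, with $N$ bounded. For $u\le h$, the Cauchy--Schwarz inequality on the square enlarged by $\varepsilon\ell$ gives
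\[
\sum_{i,j}\varphi_{2u}(x_i-x_j)=\Big\|\sum_i\varphi_u(\cdot-x_i)\Big\|_2^2\ge(1-C\varepsilon)\frac{N^2}{\ell^2}.
\]
The diagonal terms add up to $N/(4\pi u)$. We apply Lemma \ref{pairs} with $h_0=\varepsilon h$, and Bonferroni's inequality. The probability $\Pi$ of a collision within the group then satisfies
\begin{equation}\label{group}
s\,\Pi\ge\kappa N^2-N\ln(1/\varepsilon)-o(1),\qquad\kappa:=2\pi(1-C\varepsilon)\,\varepsilon^4 .
\end{equation}
The Lipschitz constant of $\theta_{k+1}$ is $O((Lh)^{-1/2})$. So, for the group, the density of $\tilde P$ is $1+o(1)$ when all displacements are at most $L^{1/4}\sqrt h$. By \eqref{tail} this fails with probability $o(1/s)$. Hence \eqref{group} also holds under $\tilde P$.

For a square $\Gamma$ that meets the support of $V_t$, put $w_\Gamma:=sh\sup_\Gamma V_t\le MK$. Fix $N_0$ with $\kappa N_0\ge MK+\ln(1/\varepsilon)+1$. Split the particles in $\Gamma$ into groups of size $N_0$ and one smaller group. By \eqref{group}, each full group has $s\Pi\ge N_0w_\Gamma$. The last group has
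\[
s\Pi\ge Nw_\Gamma-\frac{(w_\Gamma+\ln(1/\varepsilon))^2}{4\kappa}-1 .
\]
The groups are independent and $1-\Pi\le e^{-\Pi}$. This proves \eqref{block} with $c_k$ replaced by
\[
\frac1s\sum_\Gamma\Big(\frac{(w_\Gamma+\ln(1/\varepsilon))^2}{4\kappa}+1\Big).
\]
There are at most $CKn/M$ squares in this sum, and $shV_t=w_\Gamma+o(1)$ on $\Gamma$. So the sum is at most
\[
\frac{sh^2}{4\kappa\ell^2}\|V_t\|_2^2+C'\frac ns\ \le\ \frac{nh}t\Big(\frac{s\,\|U_s\|_2^2}{8\pi n(1-C\varepsilon)}+\frac{C'\omega}{\delta M}\Big),
\]
where $C'$ depends only on $K$ and $\varepsilon$. We have $(s/n)\|U_s\|_2^2\le\pi K^3\omega$. Choosing first $\varepsilon$ and then $M$, we obtain \eqref{block}.

\paragraph{Second step: one particle.}
By the definition of $\theta_k$, inequality \eqref{block} reads
\[
E_x\Big[\mathbf 1_{\{\Tc>h\}}\exp\sum_i\theta_{k+1}(Z_i(h))\Big]\le\exp\Big\{c_k+\sum_i\theta_k(x_i)\Big\}.
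\]
Iterating, we get
\begin{equation}\label{prod}
P_{\z}(\Tc>T)\le\exp\Big\{\sum_kc_k\Big\}\prod_iE_{z_i}e^{-\mathcal V},\qquad\mathcal V:=\sum_kh_kV_{t_k}(Z(t_k)).
\end{equation}
Let $B$ be a Brownian motion from the origin, and $\mathcal V':=\int_{T^\delta}^TV_t(B(t))\,dt$. In the variable $s=\ln t$, the Feynman--Kac formula writes $Ee^{-\mathcal V'}$ as a product of semigroups of the operators $\mathcal L-U_s$ in $L^2(\gamma)$, applied to $1$ and integrated against $\gamma$. Therefore
\[
Ee^{-\mathcal V'}\le\exp\Big\{-\int_{\delta L}^L\lambda(U_s)\,ds\Big\},
\]
and the integral here is at most $KL\omega$.

Since $|z_i|\le n\le T^{\delta/4}$, we can couple $Z$ and $B$ so that $|Z(t)-B(t)|\le2t^{1/4}$ for all $t\ge T^\delta$, except with probability $C\exp\{-cT^{\delta/4}\}$. Note that $T^{\delta/4}\gg L\omega$. Within each piece, $|\partial_tV_t|=O(\omega/t^2)$. So when the coupling succeeds,
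\[
|\mathcal V-\mathcal V'|\le o(L\omega)+K\sqrt\omega\sum_k(h_k/t_k)^{3/2}\zeta_k ,
\]
where the $\zeta_k$ are independent copies of $\sup_{[0,1]}|B|$.

The coefficients of the $\zeta_k$ tend to $0$, and their sum is $O(L\omega/\sqrt n)$. So every fixed exponential moment of the random term is $e^{o(L\omega)}$. By Markov's inequality, $|\mathcal V-\mathcal V'|\le\delta L\omega$ outside an event of probability $e^{-2KL\omega}$, for large $n$. As $\mathcal V\ge0$, it follows that
\[
E_{z_i}e^{-\mathcal V}\le2\exp\Big\{\delta L\omega-\int_{\delta L}^L\lambda(U_s)\,ds\Big\}.
\]
We insert this in \eqref{prod}, note that $\sum_kc_k$ is a Riemann sum, and use \eqref{pot}. For large $n$ we find
\[
-\ln P_{\z}(\Tc>T)\ge n\int_{\delta L}^L\En(n/s)\,ds-C\delta\,nL\omega .
\]
Since $\En(g)\le C\sqrt g$, the missing part $n\int_0^{\delta L}\En(n/s)\,ds$ is at most $C\sqrt\delta\,nL\omega$. Letting $\delta\to0$ ends the proof. \qed

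\section{Concluding remarks}

\subsection{The effective exponent}

The simulations reported in \cite{G} suggested an effective exponent that grows slowly towards $n(n-1)/2$. Theorem \ref{thm2} is consistent with this. The derivative of $n^2\Phi(n^{-1}\ln T)$ with respect to $\ln\ln T$ is $n^2\En(g)/g$, where $g=n/\ln T$. By concavity it increases with $T$. It is close to $n^2/2$ only when $\ln T\gg n$.

\subsection{What remains open}

For fixed $p$, Theorem \ref{thm1} is sharp up to the constant inside the power. For fixed $n$, the factor $p^{-Cp}$ cannot be replaced by $e^{-o(p)}$. To see this, start a particle in the middle of a corridor of bounded width and of length of order $p$. While it is inside, it has a chance bounded below of hitting a wall in each unit of time. It leaves the corridor before time $cp$ with exponentially small probability. So it survives up to time $p$ with probability at most $e^{-cp}$. We have not removed the remaining factor $\ln p$, nor found the optimal joint dependence on $n$ and $p$.

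The hypothesis $\ln T\gg(\ln n)^2$ in Theorem \ref{thm2} comes from the cost $n^{3/2}\ln n$ of Proposition \ref{sep}. We expect the theorem to hold as soon as $T/\sqrt n\to\infty$, with $\ln(T/\sqrt n)$ in place of $\ln T$, but we have not proved this.

\begin{thebibliography}{99}
\bibitem{ABK} S. Adams, J.-B. Bru and W. K\"onig, Large deviations for trapped interacting Brownian particles and paths, \emph{Ann. Probab.} 34 (2006).
\bibitem{CZ} C. Cosco and O. Zeitouni, Moments of partition functions of 2D Gaussian polymers in the weak disorder regime, I, \emph{Comm. Math. Phys.} (2023); II, \emph{Electron. J. Probab.} (2024).
\bibitem{CMP} J. T. Cox, M. Merle and E. Perkins, Coexistence in a two-dimensional Lotka--Volterra model, \emph{Electron. J. Probab.} 15 (2010).
\bibitem{G} A. Gaudilli\`ere, Collision probability for random trajectories in two dimensions, arXiv:math/0703671.
\bibitem{J} S. Janson, New versions of Suen's correlation inequality, \emph{Random Structures Algorithms} 13 (1998).
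\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's and the sample DF, I and II, \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975) and 34 (1976).
\bibitem{LL} G. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.
\bibitem{LSY} E. H. Lieb, R. Seiringer and J. Yngvason, A rigorous derivation of the Gross--Pitaevskii energy functional for a two-dimensional Bose gas, \emph{Comm. Math. Phys.} 224 (2001).
\bibitem{L} Z. Liu, Independence threshold for collision times of many planar random walks, arXiv:2609.21937.
\bibitem{LTZ} J. Lukins, R. Tribe and O. Zaboronski, Multi-point correlations for two dimensional coalescing random walks, arXiv:1707.06250.
\bibitem{LZ} D. Lygkonis and N. Zygouras, A multivariate extension of the Erd\H os--Taylor theorem, \emph{Probab. Theory Related Fields} 189 (2024).
\bibitem{TMK} M. Turpin, N. Michael and V. Kumar, CAPT: concurrent assignment and planning of trajectories for multiple robots, \emph{Int. J. Robotics Research} 33 (2014).
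\end{thebibliography}

\end{document}
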